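\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem{rem}{Remark}
\newtheorem{eg}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ve}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\cv}{conv}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\avg}{avg}

\title{Twice the Dimension Suffices:\\
The Sharp Threshold for Randomized Multivariate Cubatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many independent samples are needed before nonnegative weights on them
integrate a $D$-dimensional function space exactly? For graded spaces on
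product measures, Hayakawa, Oberhauser and Lyons showed that $C_mD$ samples
suffice, with $C_m$ depending on the degree $m$ and the measure. We prove
that, as the number $d$ of variables grows, the threshold is $(2+o(1))D$ for
polynomial cubature, cubature on Wiener space and kernel quadrature. The
constant $2$ is optimal, and only square integrability is required. These
results follow from a theorem on convex hulls of hypercontractive random
vectors that assumes neither symmetry nor product structure. The degree may
grow linearly in $d$ on the sphere and the discrete cube. For the Gaussian
measure it may be $o(\sqrt d)$, and the exponent $1/2$ cannot be improved.
\end{abstract}

\section{Introduction}

Let $\mu$ be a probability measure and let $\F\subset L^2(\mu)$ be a space of
dimension $D+1$ that contains the constants. Given independent samples
$\xi_1,\dots,\xi_N$ from $\mu$, a linear program decides whether there are
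weights $w_i\ge0$ with
\begin{equation}\label{eq:cub}
 \int f\,d\mu=\sum_{i=1}^Nw_if(\xi_i)\qquad\text{for all }f\in\F .
\end{equation}
This is the randomized cubature construction of \cite{Hay21}. We ask how
large $N$ must be for it to succeed.

\paragraph{Random Convex Hulls.}
Take an orthonormal basis $1,\varphi_1,\dots,\varphi_D$ of $\F$ and put
$X=(\varphi_k(\xi))_{k=1}^D$ with $\xi\sim\mu$. This vector is
\emph{isotropic}: $\E X=0$ and $\E XX^\top=\Id$. The system \eqref{eq:cub} is
solvable exactly when the origin lies in the convex hull of the corresponding
copies $X_1,\dots,X_N$ of $X$. We write
\[
 p_N=\P(0\in\cv\{X_1,\dots,X_N\}),\qquad
 p_N^\circ=\P(0\in\inte\cv\{X_1,\dots,X_N\}).
\]
For symmetric $X$ in general position, Wendel's formula \cite{Wen} shows that
both jump from $0$ to $1$ near $N=2D$. No distribution makes $p_N^\circ$
larger \cite{WW}. The vectors that occur in cubature, however, have skewed
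and strongly dependent coordinates.

\paragraph{Hypercontractivity.}
If $\|v^\top X\|_3\le K|v|$ for all $v$, then $p_N\ge1/2$ for
$N\ge17(1+9K^6/4)D$ \cite{HLO}. Hayakawa, Oberhauser and Lyons \cite{HOL}
bounded $K$ independently of the number of variables for graded spaces
contained in $L^4$. Their main theorem is the resulting bound $C_mD$ in
degree $m$. On Wiener space, for instance, $C_m=17(1+18\cdot8^{m-1})$. They
point out the gap between such constants and experiments, in which $10D$
samples are enough.

\paragraph{Contribution.}
We close this gap in the limit of many variables. Our bound is in terms of
the \emph{effective dimension}
\[
 D_*=\sup\Big\{\Big(\frac{\tr S}{\E|SX|}\Big)^2:\
 S\ne0\text{ symmetric positive semidefinite}\Big\}.
\]
It satisfies $D\le D_*\le K^6D$, and it is close to $D$ when $K$ is bounded
and $|X|$ concentrates (Lemma~\ref{lem:eff}).

\begin{thm}\label{thm:intro}
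There are absolute constants $\gamma>0$ and $D_0$ such that the following
holds. Let $X$ be isotropic in $\R^D$, with $D\ge D_0$ and
$\|v^\top X\|_3\le D^\gamma|v|$ for all $v$. Then
\[
 p_N^\circ\ge1-D^{-\gamma}\qquad\text{for all }N\ge(2+D^{-\gamma})D_* .
\]
\end{thm}

Theorem~\ref{thm:main} below extends this to vectors that are only close in
$L^2$ to hypercontractive ones.

\begin{eg}
As $d\to\infty$, the threshold is $(2+o(1))D$ in the following cases.
\begin{itemize}
\item \textbf{Classical cubature:} polynomials of fixed degree $m$ in $d$
i.i.d.\ variables with $2m$ moments (\cite{HOL} requires $4m$). We may take
$m\le cd$ on the sphere and on $\{-1,1\}^d$, and $m=o(\sqrt d)$ for the
Gaussian measure. The Gaussian statement fails for
$13\sqrt{d\log d}\le m\le cd$.
\item \textbf{Cubature on Wiener space:} iterated integrals of
$d$-dimensional Brownian motion up to a fixed degree.
\item \textbf{Kernel quadrature:} eigenfunctions of a tensor power
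$k^{\otimes d}$ down to a fixed eigenvalue, with no $L^4$ assumption.
\end{itemize}
The same threshold holds for all isotropic log-concave vectors.
\end{eg}

\paragraph{Related work.}
Austrin and H{\aa}stad \cite{AH} proved that $O_m(d^m\log d)$ random vertices
of the cube support an $m$-wise independent distribution, without the
logarithm when $m\le2$. Neumayer, Sch\"afer and Ullrich \cite{NSU} recently
showed that $O(D\log D)$ samples from the Lewis density suffice for every
space of integrable functions, and that the logarithm is needed in that
generality. Approximate inclusion of the mean is treated in \cite{Hay26}.
None of these works locates the threshold. Sharp thresholds are known for
ellipsoid fitting \cite{CPTX,KS,MW}, a different feasibility problem with
quadratic features.

Our proof borrows leave-one-out arguments from high-dimensional regression
\cite{EK} and ends with a form of Mendelson's small-ball method \cite{Men}.
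Chatterjee's second-order Poincar\'e inequality \cite{Cha} was applied to
M-estimators in \cite{LBE}; see also \cite{Lou}. The description of a fitted
linear form as a deterministic shift plus Gaussian noise appears in
\cite{YLTL}, for data with Lipschitz concentration. Our data have no such
regularity and may be discrete. We obtain the Gaussian variables by smoothly
selecting the sample from a larger pool, and we replace the usual fixed-point
equations by a single covariance inequality.

\paragraph{Outline.}
Section~\ref{sec:hull} gives the lower bound and estimates for $D_*$.
Section~\ref{sec:main} states the general theorem, Section~\ref{sec:app}
applies it, and Section~\ref{sec:con} lists what remains open. The longer
proofs are in Appendix~\ref{sec:proofs}.

\section{Random Convex Hulls}\label{sec:hull}

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|_p$ for the $L^p$ norm,
and $\|\cdot\|$, $\|\cdot\|_F$ for the operator and Frobenius norms. The
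letters $c,C$ denote positive absolute constants unless stated otherwise.

\begin{dfn}
A sequence of isotropic vectors (or of spaces $\F$) with $D\to\infty$ has
\emph{threshold $2D$} if, for every $\ve>0$, we have $p_N^\circ\to1$ when
$N\ge(2+\ve)D$ and $p_N^\circ\to0$ when $N\le(2-\ve)D$.
\end{dfn}

\paragraph{The Lower Bound.}
The second half of the definition always holds.

\begin{prop}[\cite{WW}]\label{prop:ww}
For every random vector in $\R^D$,
$p_N^\circ\le\P(\mathrm{Bin}(N-1,1/2)\ge D)$. If $\P(v^\top X=0)=0$ for all
$v\ne0$, then $p_N=p_N^\circ$.
\end{prop}
\begin{proof}
Wagner and Welzl prove the bound for absolutely continuous laws. The event
defining $p_N^\circ$ is open, so the general case follows by adding vanishing
Gaussian noise and using Fatou's lemma. If the origin is on the boundary of
the hull, some $D$ or fewer samples are linearly dependent. Under the extra
hypothesis this has probability zero.
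\end{proof}

\paragraph{The Effective Dimension.}
For isotropic $X$, put $\kappa=\sup_{|v|=1}1/\E|v^\top X|\ge1$.

\begin{dfn}
Let $K\ge1$ and $0\le\delta<1$. We call $X$ \emph{$(K,\delta)$-regular} if
$X=X^\flat+X^\sharp$ with $\|v^\top X^\flat\|_3\le K|v|$ and
$\|v^\top X^\sharp\|_2\le\delta|v|$ for all $v$. A family is \emph{uniformly
regular} if for each $\delta\in(0,1)$ there is a $K$ for which all its members
are $(K,\delta)$-regular.
\end{dfn}

\begin{lem}\label{lem:eff}
Let $X$ be isotropic in $\R^D$.
\begin{enumerate}
\item[(i)] If $X$ is $(K,\delta)$-regular, then $\kappa\le K^3/(1-\delta)^3$.
\item[(ii)] $D\le D_*\le\kappa^2D$ and
$\sqrt{D_*}\le\sqrt D+\kappa\,\big\||X|-\sqrt D\big\|_2$.
\item[(iii)] If a random vector $X'$ satisfies $\E[XX'^\top]=\Id$ and
$|X'|^2\le\Delta$ almost surely, then $D_*\le\Delta$.
\end{enumerate}
\end{lem}
\begin{proof}
For $f=v^\top X$ with $|v|=1$, H\"older's inequality gives
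$1=\E f^2\le K\|f\|_{3/2}+\delta\le K\|f\|_1^{1/3}+\delta$. This is (i).
Jensen's inequality, applied to the absolute values of the coordinates of
$SX$, gives $\|S\|_F\le\kappa\,\E|SX|$. Now (ii) follows from the choice
$S=\Id$, from $\tr S\le\sqrt D\|S\|_F$, and from
\[
 \tr S\le\E[|X||SX|]\le\sqrt D\,\E|SX|+\big\||X|-\sqrt D\big\|_2\|S\|_F .
\]
For (iii), use $\tr S=\E[X'^\top SX]$.
\end{proof}

\section{The Sharp Threshold}\label{sec:main}

\begin{thm}\label{thm:main}
There is an absolute constant $A$ such that the following holds. Let $X$ be
isotropic in $\R^D$ and $(K,\tau^{20})$-regular, where
$0<\tau\le1/(A\kappa)$ and $D\ge(K/\tau)^A$. Then
\[
 p_N^\circ\ge1-\tau\qquad\text{for all }N\ge(2+\tau)D_* .
\]
\end{thm}

Theorem~\ref{thm:intro} is the case $\gamma=1/(5A)$, $K=D^\gamma$,
$\tau=D^{-4\gamma}$, since then $\kappa\le D^{3\gamma}$ by
Lemma~\ref{lem:eff}(i).

Here is where the constant $2$ comes from. We construct a random vector
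$\theta$ that nearly separates $n$ samples from the origin. Let $S^2$ be its
covariance. For a typical $x$, the variable $\theta^\top x$ is nearly Gaussian
with standard deviation $|Sx|$. We weight each sample by the positive part of
its standardized leave-one-out value, normalized to have mean one. Computing a
covariance in two ways then gives, up to small errors,
\[
 \sqrt{\pi/2}\;\E|SX|\le\sqrt{\pi/n}\,\tr S .
\]
For $n>2D_*$ this forces $S$ to be negligible, and a small additional sample
excludes all separating directions.

\begin{cor}\label{cor:shell}
A uniformly regular sequence of isotropic vectors with $D\to\infty$ and
$\E\big||X|^2/D-1\big|\to0$ has threshold $2D$. In particular, so does every
sequence of isotropic log-concave vectors with $D\to\infty$.
\end{cor}
\begin{proof}
By Lemma~\ref{lem:eff}, $\kappa$ is bounded. Since
$(|X|-\sqrt D)^2\le\big||X|^2-D\big|$, the lemma also gives $D_*=(1+o(1))D$.
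Apply Theorem~\ref{thm:main} with an arbitrarily small fixed $\tau$, and
Proposition~\ref{prop:ww}. Log-concave vectors are $(C,0)$-regular by Borell's
lemma, and $|X|^2/D\to1$ in probability by Klartag's thin-shell theorem
\cite{Kla}. The convergence holds in $L^1$ because the mean is $1$.
\end{proof}

The bound for log-concave vectors in \cite[Proposition 2]{HOL} is
$\lceil3eD\rceil$.

\begin{rem}
In general $D_*$ cannot be replaced by a smaller multiple of it. Let $X$ be
$N(0,\Id/\rho)$ with a fixed probability $\rho$, and $0$ otherwise. Then
$D_*\sim D/\rho$, and by Wendel's formula $p_N^\circ$ jumps at
$2D/\rho\sim2D_*$.
\end{rem}

\section{Applications}\label{sec:app}

The following statement covers product spaces. No moment beyond the second is
assumed.

\begin{prop}\label{prop:prod}
Fix $m\ge1$ and an orthonormal system $e_0=1,e_1,\dots,e_L$ in $L^2(\mu)$. For
each $d$, let $\mathcal I_d\subset\{0,\dots,L\}^d$ be a nonempty
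permutation-invariant set whose elements have between $1$ and $m$ nonzero
entries. If $(\xi^1,\dots,\xi^d)\sim\mu^{\otimes d}$, the vectors
$X=\big(\prod_je_{\alpha_j}(\xi^j)\big)_{\alpha\in\mathcal I_d}$ are uniformly
regular and have threshold $2D$ as $d\to\infty$.
\end{prop}

Regularity passes to subspaces. So for \emph{arbitrary} subspaces of growing
dimension $D$, which \cite[Theorem 1]{HOL} also allows, $(2+o(1))\kappa^2D$
samples suffice, with $\kappa$ bounded independently of $d$.

\subsection{Classical Polynomial Cubatures}

\begin{cor}\label{cor:poly}
Let $\mu$ be a probability measure on $\R$ with finite $2m$-th moment that is
not a point mass. The polynomials of degree at most $m$ under
$\mu^{\otimes d}$ have threshold $2D$ as $d\to\infty$. If $\mu$ has no atoms,
then $D=\binom{d+m}m-1$ and $p_N=p_N^\circ$.
\end{cor}
\begin{proof}
Apply Proposition~\ref{prop:prod} to the orthonormal polynomials of $\mu$,
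with $0<\sum_j\alpha_j\le m$. If $\mu$ has no atoms, a nonzero polynomial
vanishes only on a null set, by Fubini's theorem.
\end{proof}

For $m=1$, no lower moment gives even the bound $O(D)$; see
Appendix~\ref{app:mom}.

\paragraph{Growing Degree.}
On the cube, the sphere and Gauss space, polynomials of degree at most $m$
satisfy
\begin{equation}\label{eq:hc}
 \|f\|_p\le(p-1)^{m/2}\|f\|_2\qquad(p\ge2),
\end{equation}
by \cite{Bon,Bec,Jan}. In each case $D\ge\binom dm\ge(d/m)^m$. Hence
Theorem~\ref{thm:intro} applies whenever $m\le cd$ and $d$ is large.

\begin{cor}
For the uniform measure on $S^{d-1}$ or on $\{-1,1\}^d$, and any degrees
$1\le m\le cd$, the polynomials of degree at most $m$ have threshold $2D$.
\end{cor}
\begin{proof}
A transitive group preserves $\mu$ and $\F$, so $|X|^2=D$ identically. Thus
$D_*=D$ by Lemma~\ref{lem:eff}(ii).
\end{proof}

In particular, $(2+o(1))\sum_{i=1}^m\binom di$ random vertices of the cube
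support an $m$-wise independent distribution with high probability. The
Gaussian measure behaves differently.

\begin{thm}\label{thm:gauss}
Consider the polynomials of degree at most $m$ under the standard Gaussian
measure on $\R^d$, where $1\le m\le cd$ and $d\to\infty$.
\begin{enumerate}
\item[(a)] We have $D_*\le e^{110m^2/d}D$. Hence $p_N\to1$ for
$N\ge(2+\ve)e^{110m^2/d}D$, and the threshold is $2D$ if $m=o(\sqrt d)$.
\item[(b)] If $m\ge13\sqrt{d\log d}$, then $p_N\to0$ for
$N\le e^{m^2/(80d)}D$.
\end{enumerate}
\end{thm}

\subsection{Cubature on Wiener Space}

Let $B$ be a $d$-dimensional Brownian motion and $B^0_t=t$. For a word
$\alpha$ in $\{0,\dots,d\}$, let $I^\alpha(B)$ be the iterated Stratonovich
integral over $[0,1]$. The degree of $\alpha$ is its length plus its number of
zeros \cite{LV}.

\begin{cor}
For fixed $m\ge1$, the span of $1$ and the $I^\alpha(B)$ of degree at most $m$
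has $D\sim d^m$ and threshold $2D$ as $d\to\infty$. Moreover $p_N=p_N^\circ$.
\end{cor}
\begin{proof}
The space lies in the Wiener chaos of order at most $m$. So it is
$(2^{m/2},0)$-regular by \eqref{eq:hc}, and its nonconstant elements have
densities \cite{Shi}. There are $d^m+O(d^{m-1})$ words of degree at most $m$,
and $(1-o(1))d^m$ of them consist of $m$ distinct nonzero letters. For these
words, $\sqrt{m!}\,I^\alpha(B)$ are centered orthonormal It\^o integrals, and
we take them as coordinates of $X$. The average of their squares is a
U-statistic in $B^1,\dots,B^d$ with mean $1$, so it tends to $1$ in $L^1$
\cite{Hoe}. The other coordinates contribute $o(D)$ to $\E|X|^2$. Apply
Corollary~\ref{cor:shell}.
\end{proof}

\begin{rem}
It is conjectured in \cite[Section 4.2]{HOL} that, for piecewise linear
samples, both $N/D$ and the number of time steps can be independent of $d$.
For the linear interpolation $\hat B$ of $B$ this is false when $m\ge4$.
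By the shuffle identity,
$f=\frac1{4d^2}\sum_{i,j\ge1}(I^{(i,j)}-I^{(j,i)})^2$ is a combination of
integrals of degree $4$, and $\E f(B)=\frac14(1-1/d)$. Fix $k$ time steps of
lengths $t_s$, with increments $\Delta_s$. Then $f(\hat B)$ is a fixed
polynomial in the numbers $\Delta_s^\top\Delta_u/d$. These concentrate at
$t_s\one_{s=u}$, with deviation probabilities exponentially small in $d$. At
that point the polynomial equals
$\frac14(1-\sum_st_s^2)\le\frac14(1-1/k)$. So with high probability, all of
$e^{o(d)}$ samples satisfy $f(\hat B)<\E f(B)$, and they support no cubature.
\end{rem}

\subsection{Kernel Quadrature for Product Measures}

Let $(\sigma_\ell,e_\ell)$ be the Mercer eigenpairs of a kernel $k$ in
$L^2(\mu)$, in decreasing order. As in \cite{HOL}, assume that
$\sum_\ell\sigma_\ell<\infty$, that $\sigma_1\le1$, and that $\sigma_\ell<1$
when $e_\ell$ is not constant.

\begin{cor}
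Fix $\lambda>0$ such that $\sigma_\ell\ge\lambda$ for some nonconstant
$e_\ell$. Let $\F$ be spanned by $1$ and the products
$e_{\ell_1}(x_{j_1})\cdots e_{\ell_r}(x_{j_r})$ with $j_1<\dots<j_r\le d$ and
$\sigma_{\ell_1}\cdots\sigma_{\ell_r}\ge\lambda$. Under $\mu^{\otimes d}$,
these spaces have threshold $2D$ as $d\to\infty$.
\end{cor}
\begin{proof}
Apply Gram--Schmidt to $1,e_1,e_2,\dots$, discarding dependent functions, and
keep the weights $1,\sigma_1,\sigma_2,\dots$. The weights are nonincreasing,
so the products of total weight at least $\lambda$ still span $\F$. Only
finitely many functions occur, and the number of nonconstant factors is
bounded. Apply Proposition~\ref{prop:prod}.
\end{proof}

\section{Concluding remarks}\label{sec:con}

In many variables, the three randomized cubature constructions need
asymptotically as few samples as a symmetric random vector does. Our constants
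$A$ and $\gamma$ are not optimized, so for small $D$ the explicit bounds of
\cite{HLO,HOL} remain the ones to use. We have not determined the width of the
transition, nor the Gaussian threshold for
$\sqrt d\lesssim m\lesssim\sqrt{d\log d}$. When a hyperplane through the mean
carries mass, our upper bounds apply to $p_N$, but the matching lower bound is
proved only for $p_N^\circ$.

\appendix
\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:main}}

We use four known inequalities. Below, $Z$ is a standard normal variable.
\begin{enumerate}
\item[(F1)] \cite[Theorem 2.2]{Cha} Let $W$ be a $C^2$ function of a standard
Gaussian vector, with finite fourth moment and variance $\sigma^2>0$. Then
\[
 d_{TV}\big((W-\E W)/\sigma,Z\big)\le
 2\sqrt5\,\sigma^{-2}(\E|\nabla W|^4)^{1/4}(\E\|\nabla^2W\|^4)^{1/4}.
\]
\item[(F2)] \cite{Tro} Let $M_j$ be independent positive semidefinite
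$D\times D$ matrices with $\|M_j\|\le\rho$. Then
$\P(\|\sum M_j\|\ge t)\le D\,2^{-t/\rho}$ for $t\ge2e\|\sum\E M_j\|$.
\item[(F3)] \cite{LT} Let $y_1,\dots,y_k$ be i.i.d.\ vectors and let $f$ be
$\lambda$-Lipschitz with $f(0)=0$. Then
\[
 \E\sup_{|v|\le1}\Big|\sum_j\big(f(v^\top y_j)-\E f(v^\top y_j)\big)\Big|
 \le4\lambda\,(k\,\E|y_1|^2)^{1/2}.
\]
\item[(F4)] \cite{MZ} For independent uniform signs $s_j$, $1$-Lipschitz
functions $f_j$ and any bounded set of vectors $t$,
$\E\sup_t(t_0+\sum_js_jf_j(t_j))\le\E\sup_t(t_0+\sum_js_jt_j)$.
\end{enumerate}

Put
\[
 \delta=\tau^{20},\quad\beta=\tau^{-9},\quad n=(2+\tau/2)D_*,\quad
 M=D^{10},\quad q=n/M .
\]
The symbol $\Lambda$ denotes a quantity bounded by $(K\tau^{-1}\log D)^C$,
and it may change from line to line. Neither this $C$ nor the constants in
$O(\cdot)$ depend on $A$. By choosing $A$ large we ensure that $\tau$ is
small, and that each of the finitely many expressions $\Lambda D^{-c}$ below
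is at most $\tau^{20}$. By Lemma~\ref{lem:eff}, $2D\le n\le\Lambda D$, so
$q\le D^{-8}$. We write $\avg_j=M^{-1}\sum_{j=1}^M$.

\paragraph{Step 1: a pool of samples.}
Let $R=K^3\delta^{-2}$ and
$\tilde X=X^\flat\one\{|X^\flat|\le R\sqrt D\}$. Minkowski's inequality gives
$\||X^\flat|\|_3\le K\sqrt D$, so the truncation takes effect with probability
at most $(K/R)^3$. By H\"older's inequality, for unit $v$,
\begin{equation}\label{eq:trunc}
 \|v^\top(X-\tilde X)\|_2\le\delta+K(K/R)^{1/2}=2\delta,\qquad
 \E(v^\top\tilde X)^4\le K^3R\sqrt D .
\end{equation}
Let $(X_j,x_j)_{j\le M}$ be independent copies of $(X,\tilde X)$. Apply (F3)
to $t,|t|,t^2,t^4$ on $[-R\sqrt D,R\sqrt D]$. Uniformly over unit $v$, the
four empirical means differ from their expectations by $\Lambda D^{-3}$ in
$L^1$. With probability at least $1-\tau^2$, all these differences are at most
$\delta$. On that event, for every $v$,
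\begin{equation}\label{eq:pool}
\begin{gathered}
 |x_j|\le\Lambda\sqrt D,\qquad|\avg_jx_j|\le3\delta,\qquad
 \avg_jx_jx_j^\top\preceq(1+O(\delta))\Id,\\
 \avg_j(v^\top x_j)^4\le\Lambda\sqrt D\,|v|^4,\qquad
 \avg_j|v^\top x_j|\ge\E|v^\top X|-3\delta|v| .
\end{gathered}
\end{equation}
The last inequality has two consequences. The first uses
$u_+=(|u|+u)/2$. For the second, take $v=SG$ with $G$ standard Gaussian and
average over $G$. For all $v$ and all $S\succeq0$ we obtain
\begin{equation}\label{eq:pool2}
 \avg_j(v^\top x_j)_+\ge\frac{|v|}{3\kappa},\qquad
 \avg_j|Sx_j|\ge\frac{\tr S}{\sqrt{D_*}}-4\delta\|S\|_F .
\end{equation}
We condition on such a pool until Step~7.

\paragraph{Step 2: Gaussian selection.}
Let $g_j=(g_j',g_j'')$, $j\le M$, be independent standard Gaussian vectors in
$\R^2$, independent of the pool. Put $t(s)=\P(Z>s)/q$. Choose a smooth
$\chi:[0,\infty)\to[0,1]$ that equals $1$ on $[0,1]$, vanishes on
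$[1+\tau/20,\infty)$, and has first two derivatives $O(\tau^{-2})$. Define
\[
 a_j=\chi(t(g_j')),\quad\eta_j=\one\{t(g_j')\le1\},\quad
 b_j=\chi\big(\tfrac{50}\tau t(g_j'')\big)
     -\chi\big(\tfrac{50}\tau t(-g_j'')\big).
\]
Let $J$ be the set of $j$ for which $g_j$ lies in the closed support of the
function $(a_j,b_j)$. The variable $b_j$ is symmetric, $\eta_j\le a_j$, and
\[
 \E\eta_j=q,\qquad\frac{\tau q}{25}\le\E|b_j|\le\frac{\tau q}{20},\qquad
 p:=\P(j\in J)\le(1+\tau/10)q .
\]
The first two derivatives of $a_j$ and $b_j$ in $g_j$ are bounded by
$\Lambda$. Indeed, wherever $\chi(\lambda t(s))$ is nonconstant for
$\lambda\in\{1,50/\tau\}$, we have $\lambda t(s)\in[1,2]$ and
$0<s\le C\sqrt{\log D}$. There the Gaussian density is at most
$C(1+s)\P(Z>s)$.

By mollification, choose a smooth convex $\ell$ with
$(u-1/\beta)_+\le\ell(u)\le u_+$, $0\le\ell'\le1$ and
$|\ell''|,|\ell'''|\le\Lambda$. Set
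\[
 h=\frac1n\sum_jb_jx_j,\qquad
 Q(v)=\frac{|v|^2}2+\frac\beta n\sum_ja_j\ell(v^\top x_j),\qquad
 V=\max_v\big(h^\top v-Q(v)\big).
\]
Let $\theta$ be the unique maximizer, and put
\[
 u_j=\theta^\top x_j,\quad S=\mathrm{Cov}(\theta)^{1/2},\quad
 \sigma_j=|Sx_j|,\quad T=\tr S/\sqrt n .
\]
Thus $\sigma_j^2$ is the variance of $u_j$. We have $\E h=0$ and
$\E hh^\top\preceq\Id/n$, so $\E|h|^2\le1$. Since $V\ge0$, we have
$|\theta|\le2|h|$ and $\frac\beta n\sum_ja_j\ell(u_j)\le|h|^2/2$. Therefore
\begin{equation}\label{eq:basic}
 |\E\theta|\le2,\qquad\|S\|_F\le2,\qquad
 \E\,\frac1n\sum_j\eta_j(u_j)_+\le\frac2\beta .
\end{equation}
For any centered vector $\zeta$, two applications of Cauchy--Schwarz in an
eigenbasis of $S$ give
\begin{equation}\label{eq:cs}
 \E\,\theta^\top\zeta\le\big(\tr S\cdot\E\,\zeta^\top S\zeta\big)^{1/2}.
\end{equation}
In particular $\E V\le\E\,\theta^\top h\le T$. Steps 3--5 show that
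$T\le\tau^6$.

\paragraph{Step 3: most $u_k$ are nearly Gaussian.}
Let $L=1+\|n^{-1}\sum_{j\in J}x_jx_j^\top\|$. By (F2) and \eqref{eq:pool},
$\E L^{16}\le\Lambda$. The optimality condition is
\[
 \theta=\frac1n\sum_jF(g_j,u_j)\,x_j,\qquad F(g_j,u)=b_j-\beta a_j\ell'(u).
\]
The first two derivatives of $F$ are bounded by $\Lambda$ and vanish for
$j\notin J$. Also $\partial_uF\le0$, so
\[
 H=\Id-\frac1n\sum_j\partial_uF(g_j,u_j)\,x_jx_j^\top\succeq\Id .
\]
By the implicit function theorem, $\theta$ is smooth in $g\in\R^{2M}$.
Differentiating along a line with unit direction $\dot g$ gives
\[
 H\dot\theta=\frac1n\sum_{j\in J}(\nabla_{g_j}F\cdot\dot g_j)\,x_j,\qquad
 H\ddot\theta=\frac1n\sum_{j\in J}
 \nabla^2F\big[(\dot g_j,\dot u_j),(\dot g_j,\dot u_j)\big]\,x_j .
\]
The first equation yields $|\dot\theta|\le\Lambda\sqrt{L/n}$. Hence
$|\nabla u_k|\le\Lambda\sqrt L$ and
$\sum_{j\in J}\dot u_j^2\le nL|\dot\theta|^2\le\Lambda L^2$. The second
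equation then yields
\[
 \|\nabla^2u_k\|\le\frac{\Lambda L^2}n\max_{j\in J}|x_k^\top H^{-1}x_j| .
\]
Take fourth powers, bound the maximum by the sum, and average over $k$ using
\eqref{eq:pool}. Since $\E|J|^2\le Cn^2$,
\[
 \avg_k\E\|\nabla^2u_k\|^4
 \le\frac{\Lambda\sqrt D\,D^2}{n^4}\,\E\big[L^8|J|\big]\le\Lambda D^{-1/2}.
\]
Call $k$ \emph{good} if $\sigma_k\ge\tau^8$ and
$\E\|\nabla^2u_k\|^4\le D^{-1/4}$, and \emph{bad} otherwise. The second
condition fails for a fraction at most $\Lambda D^{-1/4}$ of the indices. Also
$\avg_k\sigma_k^2\le C$. Thus, by Cauchy--Schwarz and by (F1) respectively,
\begin{equation}\label{eq:good}
 \avg_k\sigma_k\one_{k\text{ bad}}\le2\tau^8,\qquad
 d_{TV}\Big(\frac{u_k-\E u_k}{\sigma_k},Z\Big)\le\Lambda D^{-1/16}
 \quad(k\text{ good}).
\end{equation}

\paragraph{Step 4: test weights.}
Let $\theta^{(k)}$ be the maximizer obtained by setting $a_k=b_k=0$. It is
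independent of $g_k$, and it equals $\theta$ when $k\notin J$. Let
$\psi(y)=\min(y_+,1/\tau)$. For good $k$ define
\[
 Z_k=\frac{x_k^\top\theta^{(k)}-\E u_k}{\sigma_k},\qquad
 w_k=\frac{\psi(Z_k)}{\E\psi(Z_k)} .
\]
For bad $k$ put $w_k=1$. By \eqref{eq:good},
$d_{TV}(Z_k,Z)\le\tau^{20}+p$ for good $k$. Hence
$\E\psi(Z_k)=(2\pi)^{-1/2}+O(\tau^2)$ and $\E\psi(Z_k)^2=\frac12+O(\tau^2)$.
So every $w_k$ is independent of $g_k$ and satisfies
\[
 \E w_k=1,\qquad0\le w_k\le3/\tau,\qquad\E w_k^2\le\pi+O(\tau^2).
\]
For bad $k$ we have $\E[w_ku_k]=\E u_k$. For good $k$, split according to
whether $k\in J$ and use $y\psi(y)\ge\psi(y)^2$:
\[
 \E[w_k(u_k-\E u_k)]\ge(1-p)\sigma_k\E[w_kZ_k]-\frac3\tau\sigma_k\sqrt p
 \ge\big(\sqrt{\pi/2}-O(\tau^2)\big)\sigma_k .
\]
Now consider the centered vector $\zeta=n^{-1}\sum_k(q-\eta_k)w_kx_k$. By
\eqref{eq:pool}, \eqref{eq:pool2}, \eqref{eq:basic} and \eqref{eq:good},
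\begin{align}
 \E\,\theta^\top\zeta
 &=\avg_k\E[w_ku_k]-\frac1n\sum_k\E[\eta_kw_ku_k]\notag\\
 &\ge-6\delta+\big(\sqrt{\pi/2}-O(\tau^2)\big)
   \avg_k\sigma_k\one_{k\text{ good}}-\frac6{\tau\beta}\notag\\
 &\ge\sqrt\pi\,\big(\sqrt{1+\tau/4}-O(\tau^2)\big)T-O(\tau^8).
 \label{eq:lower}
\end{align}

\paragraph{Step 5: the covariance of $\zeta$.}
Expand $\E\,\zeta^\top S\zeta$ as a sum over pairs $(j,k)$. The diagonal terms
contribute
\[
 \frac{q(1-q)}{n^2}\sum_k\E[w_k^2]\,x_k^\top Sx_k
 \le\big(\pi+O(\tau^2)\big)\frac{\tr S}n .
\]
For $j\ne k$, let $w_k^{(j)}$ be $w_k$ recomputed with $a_j=b_j=0$, keeping
the constants $\E u_k$, $\sigma_k$ and $\E\psi(Z_k)$. It depends on neither
$g_j$ nor $g_k$. Put $d_{jk}=w_k-w_k^{(j)}$. A product that is independent of
$g_j$ or of $g_k$ is orthogonal to $(\eta_j-q)(\eta_k-q)$. Therefore
\[
 \E[(\eta_j-q)(\eta_k-q)w_jw_k]=\E[(\eta_j-q)(\eta_k-q)\,d_{jk}d_{kj}].
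\]
The variable $d_{jk}$ is independent of $g_k$ and vanishes unless $j\in J$. So
the absolute value of this expectation is at most
\[
 \E\big|\one_{k\in J}d_{jk}\cdot\one_{j\in J}d_{kj}\big|
 \le\tfrac p2\big(\E d_{jk}^2+\E d_{kj}^2\big).
\]
On the event $k\notin J$, which is independent of $d_{jk}$ and has probability
at least $1/2$, we have $|d_{jk}|\le\Lambda|x_k^\top(\theta-\theta^{(j)})|$.
Hence $\E d_{jk}^2\le\Lambda\,\E(x_k^\top(\theta-\theta^{(j)}))^2$. Strong
concavity gives
$|\theta-\theta^{(j)}|\le(1+\beta)|x_j|\one_{j\in J}/n$, so
$\E|\theta-\theta^{(j)}|^2\le\Lambda p/D$. Finally, \eqref{eq:pool} and
Cauchy--Schwarz give
\[
 \avg_k(v^\top x_k)^2|x_j^\top Sx_k|\le\Lambda D^{1/4}|v|^2\sigma_j .
\]
The off-diagonal terms therefore contribute at most
\[
 \frac p{n^2}\sum_{j\ne k}\E[d_{jk}^2]\,|x_j^\top Sx_k|
 \le\Lambda\frac{p^2M^2}{n^2}D^{-3/4}\avg_j\sigma_j\le\Lambda D^{-3/4}.
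\]
As $\tr S\le2\sqrt D$, inequality \eqref{eq:cs} gives
\[
 \E\,\theta^\top\zeta\le\big(\sqrt\pi+O(\tau^2)\big)T+\Lambda D^{-1/8}.
\]
Comparison with \eqref{eq:lower} shows that $\tau T=O(\tau^8)$. Thus
$\E V\le T\le\tau^6$.

\paragraph{Step 6: no direction nearly separates.}
Consider
\[
 W=\sup_v\Big(\frac1{2n}\sum_j(\E|b_j|-|b_j|)(v^\top x_j)_+-Q(v)\Big)\ge0 .
\]
Condition on $(g_j')$, which fixes $Q$. Symmetrization with independent signs
$s_j$, followed by (F4), gives
\begin{align*}
 \E W&\le\E\sup_v\Big(\frac1n\sum_js_j|b_j|(v^\top x_j)_+-Q(v)\Big)\\
 &\le\E\sup_v\Big(\frac1n\sum_js_j|b_j|\,v^\top x_j-Q(v)\Big)=\E V\le\tau^6 .
\end{align*}
By \eqref{eq:pool2} and $1/\kappa\ge A\tau$,
\[
 \frac1{2n}\sum_j\E|b_j|\,(v^\top x_j)_+\ge\frac{\tau|v|}{150\kappa}
 \ge3\tau^2|v| .
\]
Suppose that a unit vector $v$ satisfies
$n^{-1}\sum_{j\in J}(v^\top x_j)_+\le\tau^{12}$. Evaluating at $2\tau^2v$
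gives
\[
 W\ge2\tau^2\big(3\tau^2-(1+\beta)\tau^{12}\big)-2\tau^4\ge2\tau^4 .
\]
By Markov's inequality, with probability at least $1-\tau^2$,
\begin{equation}\label{eq:margin}
 \frac1n\sum_{j\in J}(v^\top x_j)_+>\tau^{12}\qquad\text{for all unit }v .
\end{equation}

\paragraph{Step 7: back to the original sample.}
We now stop conditioning on the pool. The set $J$ is independent of it. So
(F3), applied conditionally on $J$, and \eqref{eq:trunc} give
\[
 \E\sup_{|v|=1}\frac1n\sum_{j\in J}|v^\top(X_j-x_j)|\le C\delta .
\]
This supremum exceeds $\tau^{12}$ with probability $O(\tau^8)$. When it does
not and \eqref{eq:margin} holds, every unit $v$ has $v^\top X_j>0$ for some
$j\in J$. Hence $0\in\inte\cv\{X_j:j\in J\}$ with probability $1-O(\tau^2)$.

Given $J$, these points are i.i.d.\ copies of $X$. The size $|J|$ is binomial
with mean at most $(2+3\tau/4)D_*$. Chebyshev's inequality gives
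$\P(|J|>N)\le\Lambda/D$ for $N\ge(2+\tau)D_*$. Since $p_N^\circ$ is
nondecreasing in $N$, we conclude that
$p_N^\circ\ge1-O(\tau^2)\ge1-\tau$. \qed

\subsection{Proof of Proposition \ref{prop:prod}}

Fix $\rho>0$. Choose bounded centered functions $e_1^\flat,\dots,e_L^\flat$
such that the linear map $U:e_\ell\mapsto e_\ell^\flat$ is within $\rho$ of
the inclusion of $\mathrm{span}(e_1,\dots,e_L)$ into $L^2(\mu)$ in operator
norm. Define $X^\flat$ by replacing each $e_\ell$, $\ell\ge1$, with
$e_\ell^\flat$.

Group the terms of $v^\top X$ and $v^\top X^\flat$ by the support of $\alpha$.
Terms with different supports are orthogonal, because all factors are
centered. On each group the replacement is a tensor power $U^{\otimes k}$
with $k\le m$. Therefore
\[
 \|v^\top(X-X^\flat)\|_2\le\big((1+\rho)^m-1\big)|v| .
\]
By \cite[Theorem 8]{HOL}, sums of products of at most $m$ functions of
distinct variables, taken from a fixed finite-dimensional subspace of
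$L^4(\mu)$, satisfy $\|f\|_4\le K\|f\|_2$ with $K$ independent of $d$. This
applies to $v^\top X^\flat$. Since $\rho$ is arbitrary, the family is
uniformly regular.

The set $\mathcal I_d$ is a union of permutation orbits, whose types belong to
a finite list independent of $d$. The average of $X_\alpha^2$ over one orbit
is a U-statistic with an integrable kernel of mean $1$. It tends to $1$ in
$L^1$ \cite{Hoe}. The ratio $|X|^2/D$ is a convex combination of these
averages, and $D\ge d$ for $d>m$. Apply Corollary~\ref{cor:shell}. \qed

\subsection{Proof of Theorem \ref{thm:gauss}}

Write the Gaussian vector as $r\omega$, with $r\sim\chi_d$ independent of the
uniform direction $\omega$. The function $\Psi(t)=\log\E r^t$ vanishes at $0$.
Its second derivative is one quarter of the trigamma function at $(d+t)/2$, so
\begin{equation}\label{eq:gamma}
 \frac1{2(d+t)}\le\Psi''(t)\le\frac1d\qquad(t\ge0,\ d\ge2).
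\end{equation}
Let $Y_{\ell s}$, $s\le h_\ell$, be an orthonormal basis of the spherical
harmonics of degree $\ell$. Then $\sum_sY_{\ell s}^2=h_\ell$ and
$h_\ell\le\binom{d+\ell-1}\ell\le(m/d)^{m-\ell}D$ for $\ell\le m$.

\paragraph{Part (a).}
The polynomials of degree at most $m$ are spanned by the functions
$f(r)Y_{\ell s}(\omega)$, where $f$ ranges over
\[
 \mathcal R_\ell=\{r^\ell P(r^2):\deg P\le k_\ell\},\qquad
 k_\ell=\lfloor(m-\ell)/2\rfloor .
\]
Let $\E'$ denote expectation for $r\sim\chi_{d+\ell}$, so that
$\E[r^\ell G(r)]=\E r^\ell\,\E'G(r)$. Under $\E'$, the function $P(r^2)$ is a
Gaussian polynomial of degree at most $2k_\ell$. By \eqref{eq:hc} and
H\"older's inequality, $\|P\|_4\le3^{k_\ell}\|P\|_2\le27^{k_\ell}\|P\|_1$
there. For $f=r^\ell P(r^2)$, Cauchy--Schwarz and \eqref{eq:gamma} give
\[
 \frac{\E f^2}{(\E|f|)^2}
 =\frac{\E'[r^\ell P^2]}{\E r^\ell\,(\E'|P|)^2}
 \le729^{k_\ell}e^{(\Psi(3\ell)-3\Psi(\ell))/2}
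 \le27^{m-\ell}e^{2m^2/d}=:\kappa_\ell^2 .
\]
By the Hahn--Banach theorem, an orthonormal basis $(f_{\ell i})$ of
$\mathcal R_\ell$ has a biorthogonal system $(y_{\ell i}(r))$ with
$|y_{\ell i}|\le\kappa_\ell$. Take $f_{00}=1$. The functions
$y_{\ell i}Y_{\ell s}$ are biorthogonal to the $f_{\ell i}Y_{\ell s}$. Omit
the index of the constant function and apply Lemma~\ref{lem:eff}(iii). For
$m\le d/54$,
\[
 D_*\le\sum_{\ell=0}^m(k_\ell+1)\kappa_\ell^2h_\ell
 \le e^{2m^2/d}D\sum_{i\ge0}(i+1)\Big(\frac{27m}d\Big)^i\le e^{110m^2/d}D .
\]
The other assertions follow from Theorem~\ref{thm:intro} and
Proposition~\ref{prop:ww}.

\paragraph{Part (b).}
We construct a centered polynomial that is positive at all samples
$r_i\omega_i$. It uses the sum-of-kernels rule familiar from associative
memories \cite{MPRV}. Let $m'=2\lfloor m/2\rfloor$, define $r_0$ by
$r_0^{m'}=\E r^{m'}/4$, and put $J=\{i:r_i\ge r_0\}$. By Markov's inequality
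and \eqref{eq:gamma},
\[
 \P(r\ge r_0)\le2e^{\Psi(m'/2)-\Psi(m')/2}
 \le2e^{-m'^2/(16(d+m'))}\le2e^{-m^2/(40d)} .
\]
Let $z(\omega,\omega')=h_m^{-1}\sum_sY_{ms}(\omega)Y_{ms}(\omega')$. Then
$z(\omega,\omega)=1$, and for fixed $\omega'$ the variable $z$ is centered
with variance $1/h_m$. Recall that $D\ge(d/m)^m$ and
$h_m=\binom{d+m-1}m-\binom{d+m-3}{m-2}$. For $c$ small, we have $h_m\ge D/2$,
$\log D\le d$ and $N\le D^{3/2}$, and \eqref{eq:hc} gives
$\E z^{10}\le3^{10m}h_m^{-5}\le D^{-4}$.

Put $\rho=\log^{-2}D$. With probability at least $1-\rho^{-10}/D\to1$, we have
$|z(\omega_i,\omega_j)|\le\rho$ for all $i\ne j$. Given $\omega_j$, the
variables
\[
 \one_{i\in J}\,z(\omega_i,\omega_j)\,\one\{|z(\omega_i,\omega_j)|\le\rho\},
 \qquad i\ne j,
\]
are independent. Their sum has mean at most $N\rho^{-9}D^{-4}=o(1)$ in
absolute value, and variance at most
\[
 N\,\P(r\ge r_0)/h_m\le4e^{-m^2/(80d)}\le4d^{-2}\le4\rho .
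\]
By Bernstein's inequality, the sum exceeds $1/2$ in absolute value with
probability at most $2e^{-c\log^2D}$. Take a union bound over $j$. With
probability tending to one, the harmonic
$Y=2\sum_{i\in J}z(\omega_i,\cdot)$ satisfies $Y(\omega_j)\ge1$ for $j\in J$
and $|Y(\omega_j)|\le1$ for $j\notin J$. The function
\[
 f(r\omega)=1-\frac{r^{m'}}{\E r^{m'}}
 \Big(1-\Big(\frac r{r_0}\Big)^{m-m'}Y(\omega)\Big)
\]
is a polynomial of degree at most $m$ with Gaussian mean zero. It is at least
$1$ at the samples in $J$ and at least $1/2$ at the others. So \eqref{eq:cub}
has no solution. \qed

\subsection{The moment condition in Corollary \ref{cor:poly} for $m=1$}
\label{app:mom}

Let $d_k$ increase rapidly, and put $\rho_k=1/(k^2d_k)$ and
$a_k=\rho_k^{-1/2}\log d_k$. Let $\mu$ be the law of $\xi=\sum_ka_k\eta_k$,
where the $\eta_k$ are independent Bernoulli$(\rho_k)$ variables. Then
$\|\xi\|_s\le\sum_ka_k\rho_k^{1/s}<\infty$ for all $1\le s<2$.

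Take $d=d_k$ and $N=kd$. Let $J$ be the set of coordinates in which no sample
has $\eta_l=1$ for any $l\ge k$. With probability tending to one,
$|J|\ge d/2$. Condition on all the $\eta_l$ with $l\ge k$, and consider the
centered affine function $f(x)=\sum_{j\in J}(x_j-\E\xi)$. At each sample, $f$
is a sum of at most $d$ independent centered terms bounded by
$\sum_{l<k}a_l$, minus a constant that is at least
$|J|a_k\rho_k\ge\sqrt d\log d/(2k)$. If $d_k$ grows fast enough, Hoeffding's
inequality and a union bound show that $f$ is negative at all $N$ samples with
probability tending to one. Hence $p_N\to0$, although $N/D=k\to\infty$.

\end{document}
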